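\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title{{\small Algebraic Geometry, Number Theory, Moufang loops}\\
Moufang loops of nilpotency class two and three on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\large\textbf{Abstract}
\end{center}
Let $M$ be a finite commutative Moufang loop satisfying $x^6=1$, and let $d\ge2$. If $M$ has nilpotency class at most 2, we show that it is a loop of point classes on a smooth cubic hypersurface of dimension $d$ over a finitely generated extension of $\Q$. If $M$ has class at most 3, it embeds in a finite loop of this kind. We also give an explicit smooth cubic surface with a non-associative loop of point classes over every number field in which 3 ramifies. These results extend Kanevsky's example, a loop of order 243 and class 2 on a surface over a 3-adic field.

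\section{Introduction}

Let $V$ be a smooth projective cubic hypersurface of dimension $d\ge2$ over a field $k$ of characteristic zero, with $V(k)\ne\emptyset$. Points $P,Q,R\in V(k)$ are called collinear if $P+Q+R$ is the cycle cut out on $V$ by a $k$-line, or if they lie on a $k$-line contained in $V$. Two points do not always determine the third. To obtain a composition law, Manin \cite{manin} passes to a quotient of $V(k)$.

\begin{defi}
An equivalence relation $\cA$ on $V(k)$ is admissible if, for collinear $P,Q,R$, the classes of $P$ and $Q$ determine the class of $R$. This class is denoted by $P\circ Q$.
\end{defi}

After the choice of a base point $U$, the law $PQ=U\circ(P\circ Q)$ makes $V(k)/\cA$ a commutative Moufang loop (CML) in which $x^6=1$. We call it a \emph{loop of point classes}. Manin asked whether it can be non-associative \cite[Ch.~II, Problem 11.11]{manin}, and Kanevsky \cite{kan1} found a surface over $\Q_3(\sqrt{-3})$ for which it is. He went on to ask about surfaces over number fields and about the classification of their loops.

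Our main result, Theorem \ref{main}, addresses the question of which loops occur. For finite loops of nilpotency class at most 2 the answer is complete: in every dimension $d\ge2$, Manin's identity $x^6=1$ is the only restriction. We also show that class 3 occurs, and that every finite CML of class 3 with $x^6=1$ is a subloop of a finite loop of point classes. Theorem \ref{global} gives examples over number fields. One of them is
\[
y^3-y+\sqrt3\,(w^3-w+wy^2)+3(z^3-z)=0\qquad\text{over }\Q(\sqrt3).
\]
We do not decide whether class 4 occurs, or whether there is a non-associative example over $\Q$; see Section \ref{questions}.

Sections \ref{loops} and \ref{prior} review the background. The basic construction is made in Section \ref{construction}, and its admissibility is checked in Section \ref{admissibility}. The two theorems are proved in Sections \ref{realization} and \ref{numberfields}.

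\section{Moufang loops, associators}
\label{loops}

A CML is a commutative loop satisfying $(xy)(xz)=x^2(yz)$. We use the following result of \cite[Ch.~II, \S13]{manin}.

\begin{theorem}[Manin]
\label{maninthm}
For $V$ as in the introduction and any admissible $\cA$, the loop $V(k)/\cA$ is a CML satisfying $x^6=1$.
\end{theorem}

Manin assumes that $V$ has a $k$-point of general type. In our setting this holds by \cite[Theorem 1 and Proposition 14]{kollar}.

\begin{defi}
A map $f$ from $V(k)$ to a CML is compatible if $f(P)f(Q)=f(R)^{-1}$ for all collinear $P,Q,R$.
\end{defi}

The fibres of a compatible map form an admissible equivalence. If $f(U)=1$, then $f$ identifies its loop of point classes with the subloop $f(V(k))$. Compatibility is preserved by composing with a loop homomorphism, by taking products of maps, and by restricting to the points over a subfield of definition of $V$.

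The associator in a CML $M$ is defined by $(xy)z=\bigl(x(yz)\bigr)(x,y,z)$. Put $M_1=M$, and let $M_{i+1}$ be the normal subloop generated by $(M_i,M,M)$. The loop has \emph{class at most $c$} if $M_{c+1}=1$. The following facts are classical; see \cite[Ch.~VII, VIII]{bruck}, \cite[Ch.~I]{manin} and \cite{smith}.

\begin{itemize}
\item[(A)] A CML with $x^6=1$ is the direct product of a CML with $x^3=1$ and an elementary abelian 2-group.
\item[(B)] A subloop $H$ is normal if and only if $(H,M,M)\subset H$.
\item[(C)] Let $M$ have exponent 3 and class at most 3. Then $M/M_2$, $M_2/M_3$ and $M_3$ are $\F_3$-vector spaces. The associator induces an alternating trilinear map $(M/M_2)^3\to M_2/M_3$. The expression $[xyz|uv]=((x,y,z),u,v)$ induces a multilinear map $(M/M_2)^5\to M_3$, alternating in $x,y,z$ and in $u,v$. The values of these maps span their targets, and
\begin{align}
[xyz|uv]&=[xuv|yz]+[yuv|zx]+[zuv|xy],\label{derivation}\\
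[xyz|xy]&=0.\label{slaby}
\end{align}
\end{itemize}
Identity (\ref{derivation}) holds because $x\mapsto x(x,u,v)$ is an automorphism. Identity (\ref{slaby}) is the Bruck--Slaby theorem for three generators.

Let $L=L(n)$ be the free CML of exponent 3 and class at most 3 on generators $g_1,\dots,g_n$. By (C), every finite CML $M$ of exponent 3 and class at most 3 has a presentation
\begin{equation}
\label{presentation}
M=L/B,\qquad B\subset L_2,\qquad n=\dim M/M_2 .
\end{equation}
The structure of $L$ is known. We derive the part that we need, writing $i$ for $g_i$ inside brackets.

\begin{lemma}
\label{span}
The space $L_3$ is spanned by the following elements:
\begin{itemize}
\item[(i)] $[ijh|il]$, where $j<h<l$ and $i\notin\{j,h,l\}$;
\item[(ii)] $[345|12]$, $[245|13]$, $[235|14]$, $[145|23]$, with $1,\dots,5$ replaced by any five indices in increasing order.
\end{itemize}
\end{lemma}

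\begin{proof}
A bracket of generators with at most three distinct indices vanishes, by alternation and (\ref{slaby}). Polarizing (\ref{slaby}) in $y$ shows that $[ijh|il]$ is alternating in $j,h,l$. This settles the case of four distinct indices.

For five distinct indices, say $1,\dots,5$, put $\gamma_{lm}=\gamma_{ml}=\operatorname{sgn}(i,j,h,l,m)\,[ijh|lm]$. Polarizing (\ref{slaby}) in both $x$ and $y$ gives $\gamma_{ij}+\gamma_{lm}=\gamma_{im}+\gamma_{lj}$ for distinct $i,j,l,m$. Hence, for $j=4,5$,
\[
\gamma_{2j}=\gamma_{23}+\gamma_{1j}-\gamma_{13},\qquad
\gamma_{3j}=\gamma_{23}+\gamma_{1j}-\gamma_{12},\qquad
\gamma_{45}=\gamma_{23}+\gamma_{14}+\gamma_{15}-\gamma_{12}-\gamma_{13}.
\]
By (\ref{derivation}) we also have $\gamma_{45}=\gamma_{12}+\gamma_{13}+\gamma_{23}$, so $\gamma_{15}=-\gamma_{12}-\gamma_{13}-\gamma_{14}$. Thus $\gamma_{12},\gamma_{13},\gamma_{14},\gamma_{23}$ suffice.
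\end{proof}

\section{Some earlier results on point classes}
\label{prior}

\subsection{Associative loops}
Brauer equivalence and the connected components of $V(\R)$ give abelian groups of point classes \cite{manin}. Swinnerton-Dyer \cite{sd} proved that a $p$-adic cubic surface with good reduction has only one class, apart from possible exceptions with $p=2,3$. The exceptional 2-adic surfaces are studied further in \cite{ksh}.

\subsection{Kanevsky's surface}
Let $\theta$ be a primitive cube root of unity. The main theorem of \cite{kan1} concerns the surface $T_0^3+T_1^3+T_2^3+\theta T_3^3=0$ over $\Q_3(\theta)$. Congruence modulo $(1-\theta)^3$ is admissible on it and gives a non-associative loop of order 243, which has class 2. In \cite{kan2} this is shown to be the finest admissible equivalence on that surface. A conjectural source of examples over number fields is described in \cite[\S7]{kan1}. We know of no earlier example of class 3, and of no earlier non-associative example over a number field or on a smooth hypersurface of dimension greater than 2.

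We take from \cite{kan1} the idea of using a congruence at a ramified valuation of residue characteristic 3.

\subsection{Imperfect fields}
Over imperfect fields of characteristic 3, Koll\'ar \cite[Example 17]{kollar} observed that the cubics $y^3-y=\sum t_ix_i^3$ can have finitely many rational points. The special fibre in our construction is a variant of his example.

\section{Definitions and main results}

Let $F$ be the polynomial of degree 3 in $d+1$ variables with indeterminate coefficients. Its projective closure, over the field generated over $\Q$ by the coefficients, is the \emph{generic cubic hypersurface} of dimension $d$. It is smooth.

\begin{theorem}
\label{main}
Let $d\ge2$, and let $M$ be a finite CML with $x^6=1$ of class at most 3. There are a finitely generated extension $k$ of $\Q$, a smooth cubic hypersurface $V$ of dimension $d$ over $k$, and an admissible equivalence $\cA$ on $V(k)$ such that:
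\begin{itemize}
\item[(i)] $V(k)/\cA$ is finite and contains a subloop isomorphic to $M$;
\item[(ii)] if $M$ has class at most 2, then $V(k)/\cA\cong M$.
\end{itemize}
One can take for $V$ the generic cubic hypersurface, and for $k$ the function field of a power of it.
\end{theorem}

\begin{theorem}
\label{global}
\begin{itemize}
\item[(i)] Let $k$ be a field of characteristic zero with a discrete valuation and a uniformizer $\pi$ such that $\pi^2$ divides 3. The projective cubic surface with affine equation
\begin{equation}
\label{surface}
F_\pi=y^3-y+\pi(w^3-w+wy^2)+\pi^2(z^3-z)=0
\end{equation}
is smooth. Congruence modulo $\pi^2$ is admissible on its $k$-points, and the loop of classes is non-associative. In particular this applies to every number field in which 3 ramifies.
\item[(ii)] There is a smooth cubic surface $V$ over $\Q(\sqrt3)$ such that every finite CML with $x^6=1$ of class at most 2 embeds in a finite loop of point classes on $V(k)$, for some finite extension $k$ of $\Q(\sqrt3)$.
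\end{itemize}
\end{theorem}

We use affine coordinates $x=(x_0,\dots,x_d)$ and write $y=x_0$, $w=x_1$. The corresponding coordinates of a vector $P$ are $y_P,w_P$. From now on, sums of points are sums of coordinate vectors. Put
\begin{gather*}
\omega(P,Q)=y_Pw_Q-w_Py_Q,\qquad \mu(P,Q)=\omega(P,Q)(P-Q),\\
J(P,Q,R)=\omega(P,Q)R+\omega(Q,R)P+\omega(R,P)Q .
\end{gather*}
The $y$- and $w$-coordinates of $J$ vanish. Expanding gives
\begin{equation}
\label{cocycle}
\mu(P,Q)+\mu(P+Q,R)-\mu(Q,R)-\mu(P,Q+R)\equiv J(P,Q,R)\pmod 3 .
\end{equation}

Suppose that $k$ is the fraction field of a discrete valuation ring $\cO$, that $V$ has affine equation $F=0$, and that $V(k)\subset\cO^{d+1}$. Then $V$ contains no $k$-line. For collinear $P,Q,R$, choose a direction vector $b$ of their line which is \emph{primitive}, that is, integral with non-zero reduction. Then $Q=P+sb$ and $R=P+s'b$ with $s,s'\in\cO$, and
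\[
F(P+tb)=c_1t+c_2t^2+c_3t^3=c_3t(t-s)(t-s').
\]
Consequently
\begin{equation}
\label{line}
c_1=c_3ss',\qquad s+s'=-c_2/c_3,\qquad P+Q+R=3P-(c_2/c_3)\,b .
\end{equation}

\section{A composition law of class three modulo $\e^3$}
\label{construction}

Fix $d\ge2$ and $n\ge1$. Let $T_0$ be the field generated over $\F_3$ by indeterminates
\[
a,\qquad \alpha_1,\dots,\alpha_d,\qquad x_{ij}\quad(1\le i\le n,\ 1\le j\le d-1),
\]
and let $S=T_0[[\zeta_1,\dots,\zeta_n]]$. Define $x_{id}\in S$, and a power series $y_i$ without constant term, by
\[
\alpha_1x_{i1}+\dots+\alpha_dx_{id}=\zeta_i,\qquad y_i+ay_i^3+\zeta_i^3=0 .
\]
Put $a_j=\alpha_j^3$ and $w_i=x_{i1}$. Let $\kappa\subset\operatorname{Frac}S$ be the field generated by $a$ and all the $a_j$, $x_{ij}$ $(1\le j\le d)$ and $y_i$. Set
\[
\zeta(x)=\sum_{j=1}^d\alpha_jx_j,\qquad
\Phi(x)=ay^3+\sum_{j=1}^da_jx_j^3=ay^3+\zeta(x)^3 .
\]
The polynomial $y+\Phi$ is additive and has coefficients in $\kappa$. It vanishes at $p_i=(y_i,x_{i1},\dots,x_{id})$, and hence on $E=\F_3p_1\oplus\dots\oplus\F_3p_n$.

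\begin{lemma}
\label{residue}
The form $\Phi$ has no non-trivial zero in $\kappa^{d+1}$. The set of zeros of $y+\Phi$ in $\kappa^{d+1}$ is $E$.
\end{lemma}

Let $N$ be the additive subgroup of $\kappa^{d+1}$ generated by the vectors
\begin{equation}
\label{generators}
\frac{y_p^3\,w_b^2}{\Phi(b)}\;b,\qquad p\in E,\quad b\in\kappa^{d+1}\setminus\{0\},\quad y_b=0 .
\end{equation}
Let $I$ be the ideal $(\zeta_1^9,\dots,\zeta_n^9)$ of $S$.

\begin{lemma}
\label{poles}
If $\nu\in N$ and $\zeta(\nu)\in S$, then $\zeta(\nu)$ is congruent modulo $I$ to an $\F_3$-linear combination of the elements $y_p^2w_p^2\zeta(p)$, $p\in E$.
\end{lemma}

Adjoin a root $\e$ of $\e^3=3$ to a Cohen ring of $\kappa$. This gives a complete discrete valuation ring $\cO$ of characteristic zero, with uniformizer $\e$ and residue field $\kappa$. Denote its fraction field by $K$ and reduction by a bar. Lift the coefficients of the diagonal form $\Phi$ to $\cO$, keeping the name $\Phi$. Let $V$ be any smooth cubic hypersurface over $K$ with an affine equation $F=0$ such that
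\begin{equation}
\label{model}
F\equiv y+\Phi(x)+\e wy^2\pmod{\e^3}.
\end{equation}

By Lemma \ref{residue} the cubic part of $F$ takes unit values at primitive vectors. So $V$ has no $K$-point at infinity and no non-integral affine $K$-point. Since $\partial F/\partial y\equiv1\pmod\e$, Hensel's lemma shows that reduction maps $V(K)$ onto $E$, and that there is a point $U\equiv0\pmod{\e^3}$. We take it as base point. Put
\[
\cN=\{\e^2\xi:\ \xi\in\cO^{d+1},\ \bar\xi\in N\}\supset3\,\cO^{d+1}.
\]

\begin{proposition}
\label{law}
There is a function $\sigma:E\times E\to\kappa^{d+1}$, with $\sigma(p,q)=0$ whenever $\omega(p,q)=0$, such that every collinear triple in $V(K)$ satisfies
\[
R\equiv-P-Q+\e\mu(P,Q)+\e^2\sigma(\bar P,\bar Q)\pmod\cN .
\]
In particular, congruence modulo $\cN$ is admissible.
\end{proposition}

This is proved in Section \ref{admissibility}. Let $\Lambda\subset\cO^{d+1}/\cN$ be the loop of classes, a CML by Theorem \ref{maninthm}. We have $U\circ R=-R$, so its product is
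\begin{equation}
\label{product}
PQ=P+Q-\e\mu(P,Q)-\e^2\sigma(\bar P,\bar Q).
\end{equation}
Thus $P^2=P^{-1}=-P$. The loop $\Lambda$ has exponent 3, the class map $V(K)\to\Lambda$ is compatible, and reduction $\Lambda\to E$ is a homomorphism. Let $\Lambda'$ and $\Lambda''$ consist of the classes divisible by $\e$ and $\e^2$ respectively. On these subloops the product is addition, so they are $\F_3$-vector spaces.

\begin{proposition}
\label{free}
The loop $\Lambda$ has class at most 3. If $P_i\in V(K)$ reduces to $p_i$, the homomorphism $L\to\Lambda$, $g_i\mapsto P_i$, is injective. It identifies $L_2$ with $L\cap\Lambda'$ and $L_3$ with $L\cap\Lambda''$.
\end{proposition}

\subsection{Remark}
Modulo $\e^2$, formula (\ref{product}) has the shape of the classical constructions of Zassenhaus and Bruck \cite[Ch.~VIII]{bruck}. Tangent lines first move points at order $\e^2$, by the vectors (\ref{generators}). The iterated associators also have order $\e^2$, and they lie in the $\kappa$-span of these vectors. They survive because admissibility only requires us to divide by the additive group $N$.

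\subsection{Proof of Lemma \ref{residue}}
The elements $a,a_j,x_{ij}$ form a separating transcendence basis of $\kappa$ over $\F_3$. Applying $\partial/\partial a$ and $\partial/\partial a_j$ to an equation $\Phi(b)=0$ gives $b=0$.

For a field $T\supset\F_3(a)$, consider the additive group $Y(T)=\{y\in T: y+ay^3\text{ is a cube in }T\}$. If $D$ is a derivation of $T$ with $Da=1$, then
\begin{equation}
\label{ode}
Dy=-y^3\qquad\text{for } y\in Y(T).
\end{equation}
Note that if a derivation preserves a polynomial ring in one variable over a field, every rational solution of (\ref{ode}) is a polynomial. Indeed, a pole of order $m\ge1$ would give $3m\le m+1$.

Start with $T=\F_3(a)$ and $D=d/da$. Comparing degrees gives $Y(T)=0$. We now reach the field $T_1=T_0(\zeta_1,y_1,\dots,\zeta_n,y_n)$ by steps $T\subset T'$ of two kinds, extending $D$ each time. Both kinds are separable, so an element of $T$ which is a cube in $T'$ is a cube in $T$. Thus $Y(T')\cap T=Y(T)$.

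Suppose first that $T'=T(t)$ with $t$ transcendental, and put $Dt=0$. An element of $Y(T')$ is a polynomial in $t$ with $3\deg y\le\deg y$. Hence $Y(T')=Y(T)$.

Suppose next that $T'=T(\zeta_i,y_i)$ with $\zeta_i$ transcendental over $T$. Put $D\zeta_i=0$, so that $Dy_i=-y_i^3$. All cubes of $T'$ lie in the rational function field $T(y_i)$, and therefore so does $Y(T')$. An element $y\in Y(T')$ is then a polynomial in $y_i$ with $3\deg y\le\deg y+2$, say $y=cy_i+c'$. The coefficient of $y_i^3$ in (\ref{ode}) gives $c^3=c$. Hence $Y(T')=Y(T)+\F_3y_i$.

It follows that $Y(T_1)=\sum\F_3y_i$. Let $x\in\kappa^{d+1}$ be a zero of $y+\Phi$. Its $y$-coordinate belongs to $Y(T_1)$, so after subtracting an element of $E$ we may assume that it is zero. Then $\Phi(x)=0$ and $x=0$. \qed

\subsection{Proof of Lemma \ref{poles}}
Consider the derivation $\partial=\partial/\partial\alpha_1+\sum_iw_i\,\partial/\partial\zeta_i$ of $S$, whose first term acts on coefficients. Since $d\ge2$, it kills each $x_{id}$. It also kills $a$, the $a_j$, the other $x_{ij}$ and the $y_i$, so it vanishes on $\kappa$. For $b\in\kappa^{d+1}$ we get $\partial\zeta(b)=w_b$ and $\partial w_b=0$.

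The map $\lambda(f)=\partial(\partial f/f)$ is a homomorphism from $(\operatorname{Frac}S)^*$ to $\operatorname{Frac}S$, and it sends units of $S$ into $S$. When $y_b=0$ we have $\Phi(b)=\zeta(b)^3$. So the value of $\zeta$ on the vector (\ref{generators}) is
\[
y_p^3w_b^2/\zeta(b)^2=-y_p^3\,\lambda(\zeta(b)).
\]
For $p\in E\setminus\{0\}$, the element $\zeta(p)$ is a non-zero linear form in the $\zeta_i$, hence a prime of $S$. Moreover
\begin{equation}
\label{yp}
y_p=-\zeta(p)^3/(1+ay_p^2),\qquad y_p^3\in I,\qquad y_p\equiv-\zeta(p)^3\pmod I .
\end{equation}

The ring $S$ is factorial. Choose representatives $t$ for its primes up to units, including one from each pair $\pm\zeta(p)$. Write $\nu$ in terms of the vectors (\ref{generators}) and factor every $\zeta(b)$ that occurs. Since $p\mapsto y_p^3$ is additive, collecting terms gives a finite sum
\[
\zeta(\nu)=r+\sum_t y_{p(t)}^3\,\lambda(t),\qquad r\in I,\quad p(t)\in E .
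\]
Here $\lambda(t)=\partial^2t/t-(\partial t)^2/t^2$ has no pole at any prime other than $t$. As $\zeta(\nu)\in S$, each summand lies in $S$.

If $t$ divides $\partial t$, then $\lambda(t)\in S$ and the summand lies in $I$. Otherwise $\lambda(t)$ has a pole at $t$, so $t$ divides $y_p$, where $p=p(t)$. By (\ref{yp}), either $p=0$ or $t=\pm\zeta(p)$. In the latter case the summand equals
\[
-\frac{y_p^3w_p^2}{\zeta(p)^2}=\frac{y_p^2w_p^2\zeta(p)}{1+ay_p^2}\equiv y_p^2w_p^2\zeta(p)\pmod I .
\]
This proves the lemma. \qed

\subsection{Proof of Proposition \ref{free}}

\subsubsection{Computation of associators}
By (\ref{product}) and (\ref{cocycle}),
\begin{equation}
\label{difference}
(PQ)R-P(QR)\equiv-\e J(P,Q,R)
\end{equation}
modulo $\e^2$. Associators lie in $\Lambda'$, and multiplication by an element of $\Lambda'$ agrees with addition modulo $\e^2$. Therefore
\begin{equation}
\label{assoc1}
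(P,Q,R)\equiv-\e J(P,Q,R)\pmod{\e^2}.
\end{equation}

Now let $P\in\Lambda'$. Modulo $\e^2$ we have $\mu(PQ,R)\equiv\mu(P+Q,R)$ and $\mu(P,QR)\equiv\mu(P,Q+R)$. The only $\sigma$-term in either $(PQ)R$ or $P(QR)$ is $-\e^2\sigma(\bar Q,\bar R)$. So (\ref{difference}) holds modulo $\cN$. Multiplication by an element of $\Lambda''$ is addition, and hence
\begin{equation}
\label{assoc2}
(P,Q,R)=-\e J(P,Q,R)\in\Lambda''\qquad(P\in\Lambda').
\end{equation}
This expression is additive in $P$, vanishes for $P\in\Lambda''$, and depends on $Q,R$ only through $\bar Q,\bar R$. In particular $\Lambda$ has class at most 3. As $J$ has zero $y$- and $w$-coordinates, (\ref{assoc1}) and (\ref{assoc2}) give
\begin{equation}
\label{assoc3}
((P_i,P_j,P_h),P_l,P_m)=\e^2\,\omega(p_l,p_m)\,J(p_i,p_j,p_h).
\end{equation}

\subsubsection{Independence of associators}
Take new variables $Y_i,W_i,Z_i$ over $\F_3$, and put
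\[
\omega_{lm}=Y_lW_m-W_lY_m,\qquad \Delta_{ijh}=\omega_{ij}Z_h+\omega_{jh}Z_i+\omega_{hi}Z_j .
\]
The substitution $(Y_i,W_i,Z_i)\mapsto(y_i,w_i,\zeta_i)$ sends $\Delta_{ijh}$ to $\zeta(J(p_i,p_j,p_h))$. On polynomials of degree at most 2 in $Y$ and at most 1 in $Z$, the resulting map to $S/I$ is injective. Indeed, by (\ref{yp}) it sends $Y^eW^gZ^f$ to $\pm w^g\zeta^{3e+f}$. These monomials are distinct, and each $\zeta_i$ has exponent at most 7 in them.

The $p_i$ are linearly independent over $\F_3$, so the inverse image of $\Lambda'$ in $L$ is $L_2$. The $\Delta_{ijh}$ with $i<j<h$ are linearly independent, so by (\ref{assoc1}) the inverse image of $\Lambda''$ is $L_3$. It remains to show that the elements listed in Lemma \ref{span} have independent images.

Suppose that they satisfy a linear relation in $\Lambda$. Let $\Theta$ be the same combination of the polynomials $\omega_{lm}\Delta_{ijh}$. By (\ref{assoc3}), Lemma \ref{poles} and the injectivity just proved, $\Theta$ is a linear combination of the polynomials
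\[
\Bigl(\sum c_iY_i\Bigr)^2\Bigl(\sum c_iW_i\Bigr)^2\Bigl(\sum c_iZ_i\Bigr),\qquad c\in\F_3^n .
\]
Grade by $\Z^n$, giving $Y_i,W_i,Z_i$ the $i$-th basis vector as degree. The component $\Theta_\delta$ of degree $\delta$ is then a scalar multiple of the component of degree $\delta$ of $(\sum Y_i)^2(\sum W_i)^2(\sum Z_i)$. In this last polynomial, every monomial of degrees $2,2,1$ in $Y,W,Z$ has coefficient $1$, $2$ or $4$, which is non-zero. So $\Theta_\delta=0$ as soon as one such monomial of degree $\delta$ is missing from it.

For type (i), $\Theta_\delta$ is a multiple of the non-zero polynomial $\omega_{il}\Delta_{ijh}$, which does not involve $Z_l$. Its coefficient therefore vanishes.

For type (ii), $\Theta_\delta$ is a combination of
\[
\omega_{12}\Delta_{345},\qquad\omega_{13}\Delta_{245},\qquad\omega_{14}\Delta_{235},\qquad\omega_{23}\Delta_{145}.
\]
None of these contains $Y_2Y_3W_4W_5Z_1$, so $\Theta_\delta=0$. Only the fourth involves $Z_1$, so it has coefficient zero. The coefficients of $Z_2$ in the first three are $0$, $\omega_{13}\omega_{45}$ and $\omega_{14}\omega_{35}$. The last two are not proportional, so the second and third polynomials have coefficient zero. Then so does the first, and the relation is trivial. \qed

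\section{Proof of admissibility of the relation modulo $\cN$}
\label{admissibility}

We prove Proposition \ref{law}, in the notation of (\ref{line}). As $3=\e^3$, congruence (\ref{model}) gives, modulo $\e^3$,
\begin{align*}
c_1&\equiv y_b+\e(y_P^2w_b+2y_Pw_Py_b),\\
c_2&\equiv\e(w_Py_b^2+2y_Py_bw_b)\equiv-\e y_b\,\omega(P,b),\\
c_3&\equiv\Phi(b)+\e w_by_b^2 .
\end{align*}
By Lemma \ref{residue}, $c_3$ is a unit.

\subsection{Case 1: $P\equiv Q \pmod\e$}
Here $\e$ divides $s$ and $c_2$. By (\ref{line}) it divides $s'$, and $\e^2$ divides $c_1$. Hence $y_b\equiv-\e y_P^2w_b\pmod{\e^2}$ and $c_2\equiv\e^2y_P^3w_b^2\pmod{\e^3}$. It follows that
\[
P+Q+R\equiv-\e^2\,\frac{y_P^3w_b^2}{\Phi(b)}\,b\pmod{\e^3}.
\]
This lies in $\cN$ by (\ref{generators}). Also $\e\mu(P,Q)\equiv0\pmod{\e^3}$, so the formula holds with $\sigma(p,p)=0$.

\subsection{Case 2: $P\not\equiv Q\pmod\e$}
We may take $b=Q-P$. The form $\Phi$ is additive modulo 3, and $F(P)=F(Q)=0$. Therefore
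\[
c_3\equiv-y_b+\e g(P,Q)\pmod{\e^3},\qquad g(P,Q)=w_by_b^2-w_Qy_Q^2+w_Py_P^2 .
\]
In particular $y_b$ is a unit. Now (\ref{line}) gives
\[
P+Q+R\equiv\frac{\e y_b\,\omega(P,Q)}{-y_b+\e g(P,Q)}\,(Q-P)
\equiv\e\mu(P,Q)+\e^2\,\frac{g(P,Q)\,\mu(P,Q)}{y_Q-y_P}\pmod{\e^3}.
\]
So the formula holds with $\sigma(p,q)=g(p,q)\mu(p,q)/(y_q-y_p)$ for $p\ne q$.

\medskip
Finally, $\e\mu(P,Q)$ modulo $\e^3$ depends only on $P,Q$ modulo $\e^2$. Thus the classes of $P$ and $Q$ modulo $\cN$ determine the class of $R$. \qed

\section{Proof of Theorem \ref{main}}
\label{realization}

By (A), write $M=M'\times(\Z/2)^r$, where $x^3=1$ in $M'$. If $M'$ is trivial, the map $f$ below is taken to be constant and $n=0$. Otherwise write $M'=L/B$ as in (\ref{presentation}), and apply Section \ref{construction} with this $n$.

\subsection{The factor of exponent 3}

\begin{lemma}
\label{quotient}
In the setting of Proposition \ref{free}, $\Lambda$ has a finite quotient $\Gamma$ such that the kernel of $L\to\Gamma$ is $B$. If $M'$ has class at most 2, then $L\to\Gamma$ can be taken surjective.
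\end{lemma}

\begin{proof}
Choose a complement $H''$ of $L_3$ in $\Lambda''$, and put
\[
H'=\{P\in\Lambda':(P,Q,R)\in H''\text{ for all }Q,R\in\Lambda\}.
\]
By (\ref{assoc2}), $H'$ contains $\Lambda''$ and is the intersection of the kernels of finitely many linear maps $\Lambda'\to\Lambda''/H''\cong L_3$. So it has finite index in $\Lambda'$. Since $H''\cap L_2=0$, there is a complement $C$ of $L_2$ in $\Lambda'$ containing $H''$. Then $H=H'\cap C$ has finite index in $\Lambda'$ and satisfies
\[
H\cap L=0,\qquad (H,\Lambda,\Lambda)\subset H''\subset H .
\]
As $L$ maps onto $E$, (\ref{assoc2}) also gives $(B,\Lambda,\Lambda)=(B,L,L)\subset B$. By (B), the subspace $H+B$ of $\Lambda'$ is normal in $\Lambda$. It meets $L$ in $B$, and we take $\Gamma=\Lambda/(H+B)$.

If $M'$ has class at most 2, then $B\supset L_3$. Choose instead $H\supset\Lambda''$ so that $H/\Lambda''$ is a complement of the image of $L_2$ in $\Lambda'/\Lambda''$. Then $H+B$ is normal by (\ref{assoc2}), and it meets $L$ in $L_3+B=B$. Since $\Lambda=L\Lambda'$ and $\Lambda'=L_2+H$, the loop $L$ maps onto the quotient.
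\end{proof}

\subsection{The factor of exponent 2}

Put $F_\infty=(y-2)(x_0^2+\dots+x_d^2-\frac14)$.

\begin{lemma}
\label{real}
Let $V$ be a real cubic hypersurface whose affine equation $F$ is sufficiently close to $F_\infty$. The indicator function $\chi:V(\R)\to\Z/2$ of the open unit ball is compatible. It takes each value on a non-empty open set.
\end{lemma}

\begin{proof}
The polynomial $F$ is negative on the unit sphere. So a line on $V$ misses the ball, and on any other line $F$ has an even number of zeros in the ball, counted with multiplicity. The points $(\frac12,0,\dots,0)$ and $(2,0,\dots,0)$ are zeros of $F_\infty$ with $\partial F_\infty/\partial y\ne0$. Hence $V$ has real points near both.
\end{proof}

\subsection{Passage to the generic hypersurface}

Let $V$ now be the generic cubic hypersurface, with equation $F$. Put $m=n+r$. Let $k$ be the function field of $V^{m+1}$, and let $P_0,\dots,P_m\in V(k)$ be the points given by the projections.

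Let $\Omega$ be $K$ or $\R$. Suppose that $F^*$ is a cubic polynomial over $\Omega$, with zeros $P_0^*,\dots,P_m^*$, not necessarily distinct, at which $\partial F^*/\partial y\ne0$. Then there is an embedding $k\to\Omega$ which sends $F$ and the $P_i$ arbitrarily close to $F^*$ and the $P_i^*$.

Indeed, every ball in $\Omega$ is uncountable. So we can perturb the coefficients of $F^*$ and the last $d$ coordinates of all the $P_i^*$ to make them algebraically independent over $\Q$. The implicit function theorem then provides the $y$-coordinates. The resulting point of the irreducible variety $V^{m+1}$ has transcendence degree $d(m+1)$ over the field of coefficients. It therefore lies over the generic point, which gives the embedding.

Apply this first with $\Omega=K$ and $F^*=y+\Phi+\e wy^2$. We arrange that (\ref{model}) holds, that $\bar P_i=p_i$ for $1\le i\le n$, and that the other $P_i$ are divisible by $\e^3$. Lemma \ref{quotient} gives a compatible map $f:V(k)\to\Gamma$. It sends $P_1,\dots,P_n$ to generators of $M'\subset\Gamma$, and the other $P_i$ to 1.

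Next, for each $1\le j\le r$, take $\Omega=\R$ and $F^*=F_\infty$. Lemma \ref{real} gives a compatible map $\chi_j:V(k)\to\Z/2$ which is non-zero at $P_{n+j}$ and zero at the other $P_i$.

The image of $(f,\chi_1,\dots,\chi_r)$ is a loop of point classes with base point $P_0$. It lies between $M'\times(\Z/2)^r=M$ and the finite loop $\Gamma\times(\Z/2)^r$. This proves (i). In case (ii) we have $\Gamma=M'$, so the image is $M$. \qed

\subsection{Remark}
For $M=L(4)$, which has class 3, the proof uses five points. Five general points of affine space impose independent linear conditions on a cubic polynomial. So $k$ is then purely transcendental over $\Q$, and class 3 already occurs on a smooth cubic surface over such a field.

\section{Cubic surfaces over number fields}
\label{numberfields}

Let $k$ and $\pi$ be as in Theorem \ref{global}(i), and let $\cO$ now be the valuation ring of $k$. Normalize the valuation by $v(\pi)=1$, and put $e=v(3)\ge2$.

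\begin{lemma}
\label{smooth}
The projective surface defined by (\ref{surface}) is smooth.
\end{lemma}

\begin{proposition}
\label{law2}
Let $V$ be a cubic surface with affine equation $F\equiv F_\pi\pmod{\pi^4}$. Then $V(k)\subset\cO^3$, and every collinear triple satisfies
\[
R\equiv-P-Q-\pi\mu(P,Q)\pmod{\pi^2}.
\]
\end{proposition}

\subsection{Proof of Lemma \ref{smooth}}
The homogeneous equation is $C-u^2\ell=0$, where
\[
C=y^3+\pi wy^2+\pi w^3+\pi^2z^3,\qquad \ell=y+\pi w+\pi^2z .
\]
The binary cubic $y^3+\pi wy^2+\pi w^3$ has discriminant $-\pi^2(4\pi^2+27)\ne0$. So the curve $C=0$ is smooth, and the surface has no singular point with $u=0$. A singular point with $u=1$ satisfies
\[
\ell=0,\qquad 3y^2+2\pi wy=y^2+3w^2=3z^2=1 .
\]
Then $w\ne0$, and $\rho=y/w$ satisfies $2\rho(\rho+\pi)=3$ and $3(\rho+\pi)^2=\pi^4(\rho^2+3)$. Hence
\[
4\pi^4\rho^2(\rho^2+3)=27 .
\]
Extend $v$ to $\bar k$. The quadratic equation for $\rho$ gives $v(\rho)\in\{1,e-1\}$. If $v(\rho)=e-1$, the left side above has valuation at least $3e+2$. If $v(\rho)=1$ and $e>2$, it has valuation 8. Neither equals $3e$. \qed

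\subsection{Proof of Proposition \ref{law2}}
Let $F_i$ be the homogeneous part of $F$ of degree $i$. A primitive vector $b$ falls into one of the three cases below, where $v(F_3(b))$ is $0$, $1$ and $2$ respectively. So there is no $k$-point at infinity. The parts $F_0,F_2$ are divisible by $\pi^4$, and $F_1(b)\equiv-y_b\pmod\pi$. For $j\ge1$ the cubic term of $F(\pi^{-j}b)$ therefore has smaller valuation than the others. Thus all points are integral. They satisfy $y^3\equiv y\pmod\pi$.

In the notation of (\ref{line}) we have $c_3=F_3(b)$ and
\begin{align*}
c_1&\equiv(-1+2\pi w_Py_P)y_b+\pi(y_P^2-1)w_b &&\pmod{\pi^2},\\
c_2&\equiv(3y_P+\pi w_P)y_b^2+2\pi y_Py_bw_b+3\pi w_Pw_b^2 &&\pmod{\pi^4}.
\end{align*}
Since $\mu(P,Q)=-s^2\omega(P,b)\,b$, it suffices to prove
\begin{equation}
\label{target}
-c_2/c_3\equiv\pi s^2\omega(P,b)\pmod{\pi^2}.
\end{equation}

\textbf{Case 1: $y_b$ is a unit.} Here $c_3\equiv y_b^3\pmod\pi$ and $c_2\equiv-\pi y_b\,\omega(P,b)\pmod{\pi^2}$. So $s'\equiv-s\pmod\pi$, and $c_1=c_3ss'$ gives $s^2y_b^2\equiv1\pmod\pi$. This implies (\ref{target}).

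\textbf{Case 2: $\pi$ divides $y_b$, and $w_b$ is a unit.} Here $c_3\equiv\pi w_b^3\pmod{\pi^2}$ and $c_2\equiv2\pi y_Py_bw_b\pmod{\pi^3}$. Again $s'\equiv-s\pmod\pi$, and $c_1=c_3ss'$ gives
\[
y_b\equiv\pi(y_P^2-1)w_b+\pi s^2w_b^3\pmod{\pi^2}.
\]
Multiplying by $y_P$ removes the first term on the right. Hence $-c_2/c_3\equiv\pi s^2y_Pw_b\pmod{\pi^2}$, which is (\ref{target}).

\textbf{Case 3: $\pi$ divides $y_b$ and $w_b$.} Here $v(c_3)=2$, so $\pi^2$ divides $c_1$ and hence $y_b$. Then $\pi^4$ divides $c_2$, and both sides of (\ref{target}) vanish. \qed

\subsection{Proof of Theorem \ref{global}}
(i) By Proposition \ref{law2}, congruence modulo $\pi^2$ is admissible. With a base point divisible by $\pi^2$, the product is (\ref{product}) modulo $\e^2$ with $\e=-\pi$. So the class map is compatible, and the computation of (\ref{assoc1}) applies. The surface (\ref{surface}) contains the origin and the points $Q_1=(1,0,0)$, $Q_2=(0,1,0)$, $Q_3=(0,0,1)$. Their associator is
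\begin{equation}
\label{explicit}
(Q_1,Q_2,Q_3)\equiv\pi J(Q_1,Q_2,Q_3)=(0,0,\pi)\not\equiv0\pmod{\pi^2}.
\end{equation}

(ii) We use Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{mb} in the following form. Let $X$ be a smooth geometrically connected variety over a number field $k_0$. For finitely many places $v$, let $\Omega_v\subset X(k_{0,v})$ be non-empty and open. Then there are a finite extension $k/k_0$, in which these places split completely, and a point of $X(k)$ lying in $\Omega_v$ at every place above each such $v$.

Put $\pi=\sqrt3$. By weak approximation there is a smooth cubic surface $V$ over $\Q(\sqrt3)$ whose equation is congruent to $F_\pi$ modulo $\pi^4$ and satisfies Lemma \ref{real} at one real place. Let $\Lambda_\pi$ be the finite loop of classes modulo $\pi^2$ over $\Q_3(\sqrt3)$. By Hensel's lemma it contains the classes of $0,Q_1,Q_2,Q_3$. It has exponent 3 and class 2.

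Write $M=M'\times(\Z/2)^r$ and $M'=L/B$ as before, so that $L_3\subset B\subset L_2$. After multiplying $M'$ by $(\Z/3)^3$ we may assume $n\ge3$. Adjoin to $\Q(\sqrt3)$ square roots of enough primes congruent to 1 modulo 3. This gives a field $k_0$ in which the two chosen places split completely, each into at least $\binom n3+r$ places.

Apply Moret-Bailly's theorem to $X=V^{n+r+1}$ over $k_0$, with points $P_0,\dots,P_{n+r}$ and the following conditions.
\begin{itemize}
\item Each triple $1\le i<j<h\le n$ is given its own place above $\pi$. There $P_i,P_j,P_h$ are congruent to $Q_1,Q_2,Q_3$ modulo $\pi^2$, and the other points to 0.
\item Each $1\le j\le r$ is given its own place above the chosen real place. There $\chi$ is non-zero at $P_{n+j}$ and zero at the other points.
\end{itemize}
We obtain a number field $k$ and a compatible map $V(k)\to\Lambda_\pi^{\binom n3}\times(\Z/2)^r$ sending $P_0$ to 1. Its image $\Gamma$ has class at most 2.

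The homomorphism $L/L_3\to\Gamma$, $g_i\mapsto P_i$, is injective. Indeed, reduction modulo $\pi$ shows that its kernel lies in $L_2/L_3$. By (\ref{explicit}), the factor attached to $i<j<h$ detects $(g_i,g_j,g_h)$, and it kills the associators of all other triples of generators. Thus $\Gamma$ contains $L/L_3\times(\Z/2)^r$. The subgroup $B/L_3$ lies in $\Gamma_2$, so it is central in $\Gamma$. The quotient of $\Gamma$ by it is a finite loop of point classes containing $M$. \qed

\section{Questions on loops of point classes}
\label{questions}

Theorem \ref{main} leaves open whether every finite CML with $x^6=1$ embeds in a loop of point classes. We have neither an example of class 4 nor an upper bound for the class. In class 3 we also do not know whether the embedding can always be made an isomorphism.

Theorem \ref{global} provides non-associative loops over number fields, but it does not prove the general conjecture of \cite[\S7]{kan1}. Its proof uses the ramification of 3 in Proposition \ref{law2}. We do not know whether a non-associative loop of point classes exists over $\Q$ or over $\Q_3$.

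\end{document}
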